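\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,url}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\smm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
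\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}[theorem]{Algorithm}

\begin{document}

\title{Smallest representatives of orbits of binary forms \\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $K$ be a fixed number field. We give a deterministic polynomial-time
  algorithm that finds a form of smallest size, or of smallest height, in the
  $\SL(2,\calO_K)$-orbit of any binary form with at least three distinct roots.
  The degree is part of the input. This improves on work of Hutz and Stoll,
  whose method applies to stable forms and the group $\SL(2,\Z)$, and whose
  search region can be exponentially large. Over~$\Q$ we cover all forms except
  powers of irreducible indefinite quadratic forms; for such quadratic forms the
  output can be exponentially long. We also obtain a polynomial-time algorithm
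  for endomorphisms of~$\PP^1$ over totally real fields, and the optimal upper
  bound for the size of a form of even degree in terms of its Julia invariant
  and the distance of its covariant point from the base point.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{size} and the \emph{height} of a complex binary form
$F = \sum_{k=0}^n a_k x^{n-k} y^k$ are
\[ \|F\| = \sum_k |a_k|^2 \qquad\text{and}\qquad H_\infty(F) = \max_k |a_k| \,. \]
Throughout, $N(F)$ stands for either $\|F\|^{1/2}$ or $H_\infty(F)$. Let $K$ be a
number field with ring of integers~$\calO$, and let $\Gamma = \SL(2,\calO)$ act on
forms by $(F \cdot \gamma)(v) = F(\gamma v)$. For a form $F$ over~$K$ we set
\[ s(F) = \prod_{\sigma \colon K \to \C} N(F_\sigma) \,, \]
where $F_\sigma$ is the image of~$F$ under the embedding~$\sigma$. We want to find
a \emph{minimizer} for~$F$, by which we mean an element $\gamma \in \Gamma$ for which
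$s(F \cdot \gamma)$ is minimal. The ideal generated by the coefficients is constant
on the orbit, so for $N = H_\infty$ this amounts to minimizing the projective height.

Hutz and Stoll~\cite{HS} solved this problem for $\SL(2,\Z)$ and \emph{stable}
forms, those whose roots all have multiplicity less than~$n/2$. Such a form has a
Julia invariant~$\theta(F)$ and a covariant point~$z(F)$ in hyperbolic
space~\cite{SC}. Let $\delta$ be the distance from $z(F)$ to the base point~$j$.
Their main theorem \cite[Theorem~4.7]{HS} says that
\begin{equation} \label{E:HS}
  2^{1-n} \eps_F(\delta) \le \frac{\|F\|}{\theta(F)}
     \le 2^{-n} \binom{2n}{n} (\cosh \delta)^n \,,
\end{equation}
where $\eps_F$ is an increasing unbounded function depending on the configuration
of the roots. Hence the covariant point of a form of smallest size lies in the ball
of radius $\eps_F^{-1}(2^{n-1} \|F\|/\theta(F))$ about~$j$, and they enumerate the
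orbit points in this ball. Already for cubic forms, the number of these points can
be exponential in the length of the input (Example~\ref{Ex:exp}). The extension to
number fields is left open in \cite[Remark~4.8]{HS}.

Much of the related literature concerns \emph{reduced} forms, whose covariant point
lies in a fundamental domain. Stoll~\cite{St} explains how to compute them
efficiently. Reduction over totally real fields is treated by Bouyer and
Streng~\cite{BS}, and over imaginary quadratic principal ideal domains by
Kalker~\cite{Ka}. A reduced form need not be smallest. Kotsireas and
Shaska~\cite{KS} study the discrepancy experimentally and ask how to determine the
further shift that is needed. For cubic rational maps, E.~Shaska~\cite{Sh} reports
that heuristic searches for small models fail most often when the fixed-point form
is not stable. We know of no earlier polynomial-time algorithm for the exact
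minimum, even for cubic forms over~$\Q$.

\subsection*{Main Results}

The field~$K$ is fixed, and ``polynomial time'' means deterministic time polynomial
in the degree and the number of digits of the coefficients.
\begin{enumerate}\addtolength{\itemsep}{1mm}
  \item We prove a replacement for~\eqref{E:HS} that holds over every number field,
        needs no stability, and has constants independent of the form
        (Theorem~\ref{T:bound}). In place of a ball, it gives a search region made
        of polynomially many cosets of unipotent subgroups.
  \item For every number field~$K$, a minimizer for a form with at least three
        distinct roots can be found in polynomial time (Theorem~\ref{T:main}).
  \item Over~$\Q$, the same is true for all forms other than constant multiples of
        powers of irreducible indefinite quadratic forms (Proposition~\ref{P:two}).
        It is false for irreducible indefinite quadratic forms
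        (Proposition~\ref{P:indef}).
  \item For totally real~$K$, a conjugate of smallest height in the $\Gamma$-orbit
        of any endomorphism of~$\PP^1$ of degree at least~$2$ can be found in
        polynomial time (Theorem~\ref{T:endo}).
  \item The upper bound in~\eqref{E:HS} can be lowered to $P_n(\cosh\delta)$, where
        $P_n$ is the Legendre polynomial. For every~$\delta$ this is optimal when
        $n$ is even, and optimal up to a factor of~$4$ when $n$ is odd
        (Proposition~\ref{P:legendre}).
\end{enumerate}
The exponent in the running time depends on~$K$, and we have not tried to optimize it.

\subsection*{Structure of the paper}

Section~\ref{S:red} collects what we need from reduction theory. In
Section~\ref{S:bound} we measure distances from points lying vertically above the
roots of~$F$, rather than from~$z(F)$. This makes the upper and lower bounds for the
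size match, and it shows that a minimizer maps one of finitely many fixed vectors to
a unit multiple of a short vector in one of a few explicit lattices. Each such
condition still leaves an infinite coset, and Section~\ref{S:coset} locates the
minimum inside a coset. The argument there is different for totally real fields and
for fields with a complex place. Section~\ref{S:algo} assembles the algorithm and
describes a simple version over~$\Q$ based on continued fractions. Endomorphisms are
treated in Section~\ref{S:endo}, and forms with fewer than three roots in
Section~\ref{S:two}.

\section{Reduction theory} \label{S:red}

We write $|\cdot|$ for the Euclidean norm of a vector or linear form and for the
operator norm of a matrix. Points of hyperbolic space $\HH_3$ are written $t + uj$
with $t \in \C$ and $u > 0$. The matrix
\[ g(t,u) = u^{-1/2} \begin{pmatrix} u & t \\ 0 & 1 \end{pmatrix} \]
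maps $j$ to $t+uj$. Every $g \in \SL(2,\C)$ is the product of some $g(t,u)$ and a
unitary matrix, and $|g| = |g^{-1}| = e^{\dist(gj,j)/2}$. If $F = L_1 \cdots L_n$ is a
factorization into linear forms, viewed as row vectors, then the function $R$
of~\cite{SC,HS} is given by
\[ R(F, gj) = \prod_{k=1}^n |L_k g|^2 \qquad (g \in \SL(2,\C)) \,. \]
For stable~$F$, it has a unique minimum on~$\HH_3$, with value $\theta(F)$, at the
point~$z(F)$. We have $z(F) = j$ exactly when the roots, as points of the unit
sphere, have sum zero \cite[Prop.~5.1, Cor.~5.4]{SC}. By \cite[Prop.~4.1]{HS}, all
forms satisfy
\begin{equation} \label{E:R}
  2^{-n} R(F, gj) \le \|F \cdot g\| \le 2^n R(F, gj) \,.
\end{equation}

Let $r = [K:\Q]$, and let $\sigma$ run through the $r$ embeddings of~$K$. We set
$K_\sigma = \R$ if $\sigma$ is real and $K_\sigma = \C$ otherwise. A \emph{family}
$(x_\sigma)$ of numbers, matrices or sets is always required to satisfy
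$x_{\bar\sigma} = \overline{x_\sigma}$; accordingly, choices are made only once for
each pair of conjugate embeddings. Constants, including those implied by $\ll$,
$\asymp$ and $O(\cdot)$, depend only on~$K$. In particular, they are independent
of~$n$.

\begin{lemma} \label{L:box}
  Let $\fb$ belong to a fixed finite set of nonzero fractional ideals. Let
  $(t_\sigma)$ be a family of positive numbers with product~$V$, and let
  $(b_\sigma)$ be a family of complex numbers.
  \begin{enumerate}[\upshape(a)]
    \item There is a unit $\eps \in \calO^\times$ with
          $|\eps_\sigma| \asymp t_\sigma V^{-1/r}$ for all~$\sigma$.
    \item The box $\{m \in \fb : |m_\sigma - b_\sigma| < t_\sigma \text{ for all } \sigma\}$
          is nonempty if $V$ exceeds a suitable constant.
    \item If the $t_\sigma$ and $b_\sigma$ lie in $\Q(i)$, then a set of $O(1+V)$
          elements of~$\fb$ containing the box can be listed in time polynomial
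          in~$V$ and the length of the data.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For~(a), round the vector $(\log t_\sigma - \frac1r \log V)$ to the logarithmic unit
  lattice, using a fixed basis. Division by~$\eps$ preserves~$\fb$ and turns the box
  into one whose radii are all $\asymp V^{1/r}$. Rounding its center with respect to
  a fixed basis of~$\fb$ gives~(b). For~(c), take all points whose coordinates differ
  from those of the rounded center by $O(1 + V^{1/r})$, and multiply them by~$\eps$.
\end{proof}

For $0 \ne \xi \in \calO^2$, let $\fa(\xi)$ be the ideal generated by its entries, and put
\[ \nu(\xi) = \prod_\sigma |\xi_\sigma| \ge 1 \,. \]
Since $\fa(\xi) \fa(\xi)^{-1} = \calO$, we can choose a matrix $M_\xi \in \SL(2,K)$
whose first column is~$\xi$ and whose second column has entries in~$\fa(\xi)^{-1}$.
Suppose that $\fa(\xi) = \fa(\eta) = \fa$. For $m \in \fa^{-2}$ and
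$\eps \in \calO^\times$ we define
\begin{equation} \label{E:coset}
  \gamma(m,\eps) = M_\xi \begin{pmatrix} 1 & m \\ 0 & 1 \end{pmatrix}
       \begin{pmatrix} \eps & 0 \\ 0 & \eps^{-1} \end{pmatrix} M_\eta^{-1}
  \qquad\text{and}\qquad \gamma(m) = \gamma(m,1) \,.
\end{equation}
The two rows of $M_\eta^{-1}$ have entries in $\fa^{-1}$ and~$\fa$, respectively, so
$\gamma(m,\eps) \in \Gamma$. Any matrix in $\SL(2,K)$ that maps $\eta$ to~$\xi$ is given
by the formula for $\gamma(m)$ with some $m \in K$, and the entries of
$\gamma(m) - \gamma(0)$ generate~$m\fa^2$. Therefore
\[ \{\gamma \in \Gamma : \gamma\eta = \xi\} = \{\gamma(m) : m \in \fa^{-2}\} \,. \]
We call this set the \emph{coset of $(\xi,\eta)$}.

\begin{definition}
  For a family $g = (g_\sigma)$ in $\SL(2,\C)$, let
  $Q_g(\xi) = \sum_\sigma |g_\sigma^{-1} \xi_\sigma|^2$. A nonzero $\xi \in \calO^2$ is
  \emph{short for~$g$} if $Q_g(\xi) \le 4^r Q_g(\xi')$ for all nonzero $\xi' \in \calO^2$.
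\end{definition}

The next lemma is a version of the classical reduction by means of the nearest
cusp, see \cite[Ch.~III]{Si}. Lattice reduction is used for a similar purpose in~\cite{BS}.

\begin{lemma} \label{L:cusp}
  Let $\xi$ be short for~$g$, and set $\lambda_\sigma = |g_\sigma^{-1} \xi_\sigma|$ and
  $\lambda = \prod_\sigma \lambda_\sigma$. Then $\lambda_\sigma \ll 1$ for all~$\sigma$.
  For every family of numbers $t_\sigma \ge 1$ with product $\max\{1, 1/\lambda\}$,
  there is $\tau \in \Gamma$ such that $|g_\sigma^{-1} \tau_\sigma| \ll t_\sigma$ for all~$\sigma$.
\end{lemma}

\begin{proof}
  The determinant of $Q_g$ on~$\calO^2$ is independent of~$g$, so Minkowski's theorem
  gives $Q_g(\xi) \ll 1$. With $\fa = \fa(\xi)$, it also gives a nonzero
  $a \in \fa^{-1}$ with $|a_\sigma| \ll (\calO : \fa)^{-1/r}$ for all~$\sigma$. Comparing
  $\xi$ with $a\xi \in \calO^2$ shows that $(\calO : \fa) \ll 1$. So we can take $\eta$
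  with $\fa(\eta) = \fa$ from a fixed finite set. Write
  \[ g_\sigma^{-1} (M_\xi)_\sigma = \kappa_\sigma
       \begin{pmatrix} \lambda_\sigma & \lambda_\sigma \mu_\sigma \\ 0 & \lambda_\sigma^{-1} \end{pmatrix}
  \]
  with $\kappa_\sigma$ unitary. Since $\prod_\sigma \lambda_\sigma t_\sigma \asymp 1$,
  Lemma~\ref{L:box} provides a unit~$\eps$ with
  $\lambda_\sigma |\eps_\sigma| \asymp 1/t_\sigma$, and then an $m \in \fa^{-2}$ with
  $|m_\sigma + \mu_\sigma| \ll |\eps_\sigma|^2$. For $\tau = \gamma(m,\eps)$ we get
  \[ g_\sigma^{-1} (\tau M_\eta)_\sigma = \kappa_\sigma
       \begin{pmatrix} \lambda_\sigma \eps_\sigma & \lambda_\sigma (m_\sigma + \mu_\sigma)/\eps_\sigma \\
                       0 & (\lambda_\sigma \eps_\sigma)^{-1} \end{pmatrix} ,
  \]
  and all entries of the last matrix are $\ll t_\sigma$.
\end{proof}

\section{Bounds for the size along an orbit} \label{S:bound}

We first determine how far the upper bound in~\eqref{E:HS} can be improved. Recall
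Laplace's formula
\[ P_n(\cosh\delta) = \frac{1}{2\pi} \int_0^{2\pi} (\cosh\delta + \sinh\delta \cos\phi)^n \, d\phi \,. \]
Replacing $\sinh\delta$ by $\cosh\delta$ increases the integral and gives the bound
in~\eqref{E:HS}.

\begin{proposition} \label{P:legendre}
  Let $n \ge 3$ and $\delta \ge 0$. Every stable $F \in \C[x,y]_n$ with
  $\dist(z(F),j) = \delta$ satisfies
  \[ \|F\| \le \theta(F) P_n(\cosh\delta) \,. \]
  The supremum of $\|F\|/\theta(F)$ over the real forms of this kind equals
  $P_n(\cosh\delta)$ if $n$ is even, and is at least $\frac14 P_n(\cosh\delta)$ if $n$ is odd.
\end{proposition}

\begin{proof}
  Write $F = F_0 \cdot g$ with $z(F_0) = j$ and $F_0 = L_1 \cdots L_n$. For every
  traceless Hermitian~$A$, the derivative of $\sum_k \log |L_k e^{tA}|^2$ vanishes at
  $t = 0$. Hence the matrix $\sum_k L_k^* L_k/|L_k|^2$, which has trace~$n$, is scalar.
  This means that $\sum_k |L_k v|^2/|L_k|^2 = n|v|^2/2$ for all $v \in \C^2$. The
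  inequality of arithmetic and geometric means now gives
  \[ |F_0(v)|^2 \le \theta(F) \bigl(|v|^2/2\bigr)^n \,. \]
  The size of~$F$ is the mean over~$\phi$ of the left side at
  $v = g \, (e^{i\phi},1)^\top$. The matrix $g^* g$ has determinant~$1$ and trace
  $2\cosh\delta$, so its off-diagonal entries have modulus $b \le \sinh\delta$, and
  $|v|^2/2 = \cosh\delta + b \cos(\phi - \phi_0)$ for some~$\phi_0$. The mean of the
  $n$th power of this expression increases with~$b$, which proves the bound.

  Now take $g = \smm{\cosh(\delta/2)}{\sinh(\delta/2)}{\sinh(\delta/2)}{\cosh(\delta/2)}$.
  Then $v = (x,y)^\top$ satisfies $|x|^2 = |y|^2 = \cosh\delta + \sinh\delta\cos\phi$.
  For $n = 2m$, let $F_0 = (x^m - a y^m)(y^m - a x^m)$ with $0 < a < 1$. The roots form
  two regular $m$-gons at opposite latitudes, so $z(F_0) = j$. As $a \to 0$, we get
  $\theta(F) \to 1$ and $\|F\| \to P_n(\cosh\delta)$. For $n = 2m+1$, let
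  $F_0 = x^m (y^{m+1} - n^{-(m+1)/2} x^{m+1})$. It has $m$ roots at the south pole and a
  regular $(m+1)$-gon of roots at height $m/(m+1)$, so again $z(F_0) = j$. Here
  $\theta(F) = (1+1/n)^{m+1} \le \frac{16}{9}$ and $|F_0(v)|^2 \ge \frac49 |x|^{2n}$.
\end{proof}

For the search, it is the lower bound that matters. The ball it leads to can be very large.

\begin{example} \label{Ex:exp}
  Let $F = y(x^2 + a^2 y^2)$ with an integer $a \ge 2$. Then
  $R(F,uj) = (a^2+u^2)^2/u^3$, so $z(F) = \sqrt3 \, aj$ and $\theta(F) = 16a/(3\sqrt3)$.
  Every form in the $\SL(2,\Z)$-orbit has size at least~$a^4$, because one of its outer
  coefficients is a value of~$F$ with $y \ne 0$. Since
  $\eps_F(\delta) \le (\cosh\delta)^3$ by \cite[Prop.~4.3]{HS}, the $\cosh$ of the search
  radius is at least $4^{-1/3} \sqrt3 \, a$, even if the radius is updated during the
  search. So the ball contains $z(F) + m$ for all integers $|m| \le a/2$. These are
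  at least $a$ points, for an input of length $O(\log a)$.
\end{example}

We therefore replace $z(F)$ by a short list of reference points. Let $B \ge 2$ be an
integer, and let $(Z_\sigma)$ be a family of finite nonempty sets of complex numbers of
modulus at most~$B$. For $\alpha \in Z_\sigma$, choose
$\tilde\alpha \in K_\sigma \cap \Q(i)$ within distance $B^{-2}$ of~$\alpha$ if $\sigma$ is
complex, and of $\Re\alpha$ if $\sigma$ is real. Put
\[ \calG_\sigma = \{ g(\tilde\alpha, 4^e) : \alpha \in Z_\sigma,\ e \in \Z,\ B^{-2} \le 4^e \le 8B^2 \} \,. \]

\begin{proposition} \label{P:local}
  For each $\gamma \in \SL(2,K_\sigma)$ with $|\gamma| \le B$, there is $g \in \calG_\sigma$
  such that every nonzero $F \in \C[x,y]_n$ with roots in $Z_\sigma \cup \{\infty\}$ satisfies
  \[ 300^{-n} e^{n\delta} \le \frac{\|F \cdot \gamma\|}{R(F,gj)} \le 2^n e^{n\delta} \,,
     \qquad\text{where } \delta = \dist(gj, \gamma j) \,.
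  \]
  The upper bound holds for all $g, \gamma \in \SL(2,\C)$.
\end{proposition}

\begin{proof}
  We have $e^\delta = |g^{-1}\gamma|^2$. The upper bound follows from~\eqref{E:R} and
  $|L\gamma| \le |Lg| \, |g^{-1}\gamma|$.

  For the lower bound we may assume that $\gamma = g(t,u_0)$ with $t \in K_\sigma$, since
  by~\eqref{E:R} it suffices to bound $R(F,\gamma j)$. Then $B^{-2} \le u_0 \le B^2$ and
  $|t| \le B^2$. Let $\alpha \in Z_\sigma$ be nearest to~$t$, let
  $w = \max\{u_0, |t-\alpha|\}$, and let $u$ be the power of~$4$ with $w \le u < 4w$. Then
  $g = g(\tilde\alpha,u)$ belongs to~$\calG_\sigma$, and $|t - \tilde\alpha| \le 2w$. Summing
  the squared moduli of the entries gives
  \[ |g^{-1}\gamma|^2 \le \frac{u_0^2 + |t-\tilde\alpha|^2 + u^2}{u u_0} \le \frac{6u}{u_0} \,. \]
  Let $L = x - \beta y$ with $\beta \in Z_\sigma$, and put
  $w' = \max\{u_0, |t-\beta|\} \ge w$. Then $u \le 4w'$ and $|\tilde\alpha - \beta| \le 3w'$, so
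  \[ |Lg|^2 = \frac{u^2 + |\tilde\alpha-\beta|^2}{u}
       \le 25 \, \frac{u_0^2 + |t-\beta|^2}{u} = \frac{25 u_0}{u} |L\gamma|^2 \,.
  \]
  For $L = y$ we have $|Lg|^2 = (u_0/u) |L\gamma|^2$. Thus
  $e^\delta |Lg|^2 \le 150 |L\gamma|^2$ for every linear factor $L$ of~$F$. Take the product
  and apply~\eqref{E:R}.
\end{proof}

Let $X \subset \calO^2$ consist of one short vector for each family~$g$ with
$g_\sigma \in \calG_\sigma$. We say that $\gamma \in \Gamma$ is \emph{bounded by~$B$} if
$|\gamma_\sigma| \le B$ for all~$\sigma$. A nonzero form $F$ over~$K$ of positive degree is
\emph{adapted} if the roots of each $F_\sigma$ lie in $Z_\sigma \cup \{\infty\}$.

\begin{theorem} \label{T:bound}
  There is a constant $0 < c \le 1$, depending only on~$K$, with the following property.
  For every $\gamma \in \Gamma$ bounded by~$B$, there are $\xi \in X$, $\tau \in \Gamma$ and
  numbers $A_\sigma \ge 1$ with $\prod_\sigma A_\sigma \ge c \, \nu(\gamma^{-1}\xi)$ such that
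  \[ N\bigl((F \cdot \gamma)_\sigma\bigr) \ge (c A_\sigma)^n N\bigl((F \cdot \tau)_\sigma\bigr) \]
  for all~$\sigma$, all~$n$, and all adapted forms $F$ of degree~$n$. In particular,
  \[ s(F \cdot \gamma) \ge \Bigl(c^{r+1} \min_{\xi \in X} \nu(\gamma^{-1}\xi)\Bigr)^n
        \inf_{\tau \in \Gamma} s(F \cdot \tau) \,.
  \]
\end{theorem}

\begin{proof}
  Choose $g_\sigma$ for $\gamma_\sigma$ by Proposition~\ref{P:local}, and let $\xi \in X$ be
  the short vector for~$g$. Put $T_\sigma = |g_\sigma^{-1}\gamma_\sigma| \ge 1$. With $\lambda$
  as in Lemma~\ref{L:cusp}, we have
  \[ 1 \le \nu(\gamma^{-1}\xi)
       \le \prod_\sigma |\gamma_\sigma^{-1} g_\sigma| \, |g_\sigma^{-1} \xi_\sigma|
       = \lambda \prod_\sigma T_\sigma \,.
  \]
  So there is $\vartheta \in [0,1]$ such that the numbers $t_\sigma = T_\sigma^\vartheta$ have
  product $\max\{1,1/\lambda\}$. Take $\tau$ from Lemma~\ref{L:cusp} and set
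  $A_\sigma = T_\sigma/t_\sigma \ge 1$. Since $\lambda \ll 1$,
  \[ \prod_\sigma A_\sigma = \min\{1,\lambda\} \prod_\sigma T_\sigma \gg \nu(\gamma^{-1}\xi) \,. \]
  For both choices of~$N$ we have $N(\cdot)^{1/n} \asymp \|\cdot\|^{1/(2n)}$ on forms of
  degree~$n$. Hence the two bounds in Proposition~\ref{P:local} give
  \[ N\bigl((F \cdot \gamma)_\sigma\bigr)^{1/n} \gg T_\sigma R(F_\sigma, g_\sigma j)^{1/(2n)} \,, \qquad
     N\bigl((F \cdot \tau)_\sigma\bigr)^{1/n} \ll t_\sigma R(F_\sigma, g_\sigma j)^{1/(2n)} \,.
  \]
  The first claim follows by division, and the second by taking the product over~$\sigma$.
\end{proof}

\begin{corollary} \label{C:cosets}
  Let $C$ be a constant. There is a finite set $E \subset \calO^2$, depending only on
  $K$ and~$C$, such that every $\gamma \in \Gamma$ that is bounded by~$B$ and satisfies
  $\min_{\xi \in X} \nu(\gamma^{-1}\xi) \le C$ lies in the coset of a pair
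  \begin{equation} \label{E:pairs}
    (\eps\xi, \eta) \qquad\text{with}\quad \xi \in X, \quad \eta \in E, \quad
    \eps \in \calO^\times, \quad \max_\sigma \bigl|\log|\eps_\sigma|\bigr| \ll \log B \,.
  \end{equation}
  There are $O\bigl((\max_\sigma \#Z_\sigma)^r (\log B)^{2r-1}\bigr)$ such pairs. For
  $C = c^{-r-1}$, their cosets contain every minimizer bounded by~$B$ of an adapted form.
\end{corollary}

\begin{proof}
  By Lemma~\ref{L:box}(a), every nonzero vector in~$\calO^2$ with $\nu \le C$ has a unit
  multiple in a fixed finite set~$E$. Write $\gamma^{-1}\xi = \eps^{-1}\eta$ with
  $\eta \in E$, so that $\gamma\eta = \eps\xi$. Lemma~\ref{L:cusp} gives
  $|\xi_\sigma| \ll |g_\sigma| \ll B^2$, so $|\eps_\sigma|^{-1} \ll B^3$ for all~$\sigma$. As
  $\prod_\sigma |\eps_\sigma| = 1$, this proves~\eqref{E:pairs}. There are
  $O((\log B)^{r-1})$ such units, and $\#\calG_\sigma \ll \#Z_\sigma \log B$. The last
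  statement follows from Theorem~\ref{T:bound}.
\end{proof}

\section{Minimizing within a coset} \label{S:coset}

Let $F \in K[x,y]_n$ have at least two distinct roots and only finitely many
minimizers. Fix a pair $(\xi,\eta)$ with $\eta \in E$ and $\fa(\xi) = \fa(\eta) = \fa$. We
will attach to it a nonconstant polynomial $q \in K[t]$ and show that, if the coset
contains a minimizer, then it contains a minimizer $\gamma(m)$ for which the distances
\[ D_\sigma(m) = \min\{|m_\sigma - \beta| : \beta \in \C,\ q_\sigma(\beta) = 0\} \]
have a small product.

Suppose first that $K$ is totally real. The coefficients of $F \cdot \gamma(t)$ are
polynomials $p_k \in K[t]$. We let $q$ be the product of~$t$ and of all nonzero
polynomials among
\[ \Bigl(\sum_k p_k^2\Bigr)', \qquad p_k, \qquad p_k', \qquad p_k \pm p_l \,. \]

\begin{proposition} \label{P:real}
  Let $K$ be totally real. If the coset of $(\xi,\eta)$ contains a minimizer, then it
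  contains a minimizer $\gamma(m)$ with $\prod_\sigma D_\sigma(m) \ll 1$.
\end{proposition}

\begin{proof}
  We have $s(F \cdot \gamma(m)) = \prod_\sigma N_\sigma(m_\sigma)$, where $N_\sigma(t) > 0$ is the
  Euclidean or maximum norm of the vector $(p_{k,\sigma}(t))_k$. On a real interval without
  roots of~$q_\sigma$, the ordering of the $|p_{k,\sigma}|$ does not change, and each of
  them, as well as $\sum_k p_{k,\sigma}^2$, is constant or strictly monotonic. So $N_\sigma$
  is constant or strictly monotonic there.

  Among the minimizers $\gamma(m)$ in the coset, take one for which $m$ has the largest
  trace. We may assume that all $D_\sigma = D_\sigma(m)$ are positive. Let
  $I_\sigma = (m_\sigma - D_\sigma, m_\sigma)$ if $N_\sigma$ is strictly increasing
  near~$m_\sigma$, and $I_\sigma = (m_\sigma, m_\sigma + D_\sigma)$ otherwise. If
  $\prod_\sigma D_\sigma$ is large, then Lemma~\ref{L:box}(b) gives $m' \in \fa^{-2}$ with
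  $m'_\sigma \in I_\sigma$ for all~$\sigma$. Then $N_\sigma(m'_\sigma) \le N_\sigma(m_\sigma)$, and
  minimality forces equality for every~$\sigma$. So each $N_\sigma$ is constant
  on~$I_\sigma$, and $\gamma(m')$ is a minimizer with $m'_\sigma > m_\sigma$ for all~$\sigma$.
  This contradicts the choice of~$m$.
\end{proof}

This argument is not available at a complex place. However, at such a place one can
move all the way to a root, and units allow us to pay for this with any room that is
left at the other places. If $K$ is not totally real, we take
\[ q(t) = (F \cdot M_\xi)(t,1) \,. \]
We use Eremenko's inequality \cite[Theorem~1]{Er}, which sharpens a result of
Pommerenke: for a compact connected set $\calE \subset \C$ of logarithmic capacity
$\operatorname{cap}(\calE)$ and a polynomial $p$ of degree at most~$n$,
\begin{equation} \label{E:markov}
  \operatorname{cap}(\calE) \max_\calE |p'| \le n^2 \max_\calE |p| \,.
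\end{equation}
The idea of using such an inequality to find a disk around a root on which $p$ is
small goes back to Pommerenke~\cite{Po}.

\begin{proposition} \label{P:complex}
  Suppose that $K$ is not totally real. Then every minimizer $\gamma(m)$ in the coset of
  $(\xi,\eta)$ satisfies $\prod_\sigma \max\{1, D_\sigma(m)\} \ll n^{2r+4}$.
\end{proposition}

\begin{proof}
  Let $\ell'$ and $\ell$ be the linear forms given by the first and second row
  of~$M_\eta^{-1}$. Then $\ell'(\eta) = 1$ and $\ell(\eta) = 0$, and by~\eqref{E:coset},
  \begin{equation} \label{E:borel}
    \eps^n \, F \cdot \gamma(m',\eps) = \ell^n \, q(m' + \eps^2 \ell'/\ell) \,.
  \end{equation}
  The factor $\eps^n$ does not affect~$s$. For a complex form~$G$, let $|G|_*$ be the
  maximum of~$|G|$ on the bidisk $|x|, |y| \le 1$. In degree~$n$ we have
  $N(G) \le |G|_* \le (n+1) N(G)$. Put
  \[ \Lambda_\sigma = |\ell_\sigma|_* \,, \qquad
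     W_\sigma = \Lambda_\sigma^{-n} \, \bigl|(F \cdot \gamma(m))_\sigma\bigr|_* \,, \qquad
     T_\sigma = \max\{1, D_\sigma(m)\} \,.
  \]
  Since $\eta \in E$, the numbers $\Lambda_\sigma$, $|\ell'_\sigma|_*$ and $|\eta_\sigma|$ are
  all $\asymp 1$.

  We first show that there are a constant $C_1 \ge 1$ and points $b_\sigma \in K_\sigma$ with
  \begin{equation} \label{E:disk}
    |q_\sigma| \le C_1 W_\sigma \quad\text{on the disk of radius $\rho_\sigma = T_\sigma/n$ about $b_\sigma$.}
  \end{equation}
  We drop $\sigma$ from the notation. Choose $v_0 \in K_\sigma^2$ in the bidisk with
  $\ell(v_0) = \Lambda$, and set $b = m + \ell'(v_0)/\Lambda$. Then $|b - m| \ll 1$. The value
  of $F \cdot \gamma(m)$ at $v_0 + t\Lambda\eta$ is $\Lambda^n q(b+t)$, so by homogeneity
  \[ |q(b+t)| \le W \bigl(1 + \Lambda |\eta| |t|\bigr)^n \qquad (t \in \C) \,. \]
  If $T \le 1 + 2|b-m|$, then $T \ll 1$, and~\eqref{E:disk} follows. Otherwise all roots
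  of~$q$ have distance at least $T/2$ from~$b$. Factoring~$q$, we then get
  $|q(b+t)| \le |q(b)| (1+2/n)^n \le e^2 W$ for $|t| \le T/n$. This proves~\eqref{E:disk}.

  Next, consider one nonreal embedding~$\sigma_0$, again omitted from the notation. Let
  $\calE$ be the connected component of $\{|q| \le C_1 W\}$ that contains the disk
  in~\eqref{E:disk}. It is compact and has capacity at least~$\rho$, and it contains a
  root~$\beta$ of~$q$ by the minimum modulus principle. By~\eqref{E:markov},
  $|q'| \le n^2 C_1 W/\rho$ on~$\calE$. A ray starting at~$\beta$ remains in~$\calE$ as long
  as $|q| \le C_1 W$. So for $0 < \omega < 1$ we have $|q| \le \omega C_1 W$ on the disk of
  radius $\omega\rho/n^2$ about~$\beta$. We fix $\omega$ by
  \[ \omega^2 = \tfrac12 \bigl(2C_1(n+1)\bigr)^{-r} \,, \]
  and we replace the disks at $\sigma_0$ and $\bar\sigma_0$ by this smaller disk and its
  conjugate. We keep the notation $b_\sigma$, $\rho_\sigma$ for the centers and radii, and
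  we write $U_\sigma$ for the maximum of $|q_\sigma|$ on the disk at~$\sigma$. Now
  \[ \prod_\sigma \rho_\sigma = \omega^2 n^{-r-4} \prod_\sigma T_\sigma \qquad\text{and}\qquad
     \prod_\sigma U_\sigma \le \omega^2 C_1^r \prod_\sigma W_\sigma \,.
  \]

  It remains to show that $\prod_\sigma \rho_\sigma \ll 1$. If this product exceeds a suitable
  constant, then Lemma~\ref{L:box} yields $m' \in \fa^{-2}$ and $\eps \in \calO^\times$ with
  \[ |m'_\sigma - b_\sigma| < \rho_\sigma/2 \qquad\text{and}\qquad
     |\eps_\sigma|^2 \, |\ell'_\sigma|_* \le \rho_\sigma \Lambda_\sigma/4
     \qquad\text{for all $\sigma$.}
  \]
  By Cauchy's estimate, the $k$th Taylor coefficient of $q_\sigma$ at~$m'_\sigma$ has modulus
  at most $(2/\rho_\sigma)^k U_\sigma$. Expanding~\eqref{E:borel}, we find that
  \[ \bigl|(\eps^n F \cdot \gamma(m',\eps))_\sigma\bigr|_*
       \le \sum_{k=0}^n 2^{-k} \Lambda_\sigma^n U_\sigma \le 2 \Lambda_\sigma^n U_\sigma \,.
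  \]
  Hence
  $s(F \cdot \gamma(m',\eps)) \le \omega^2 (2C_1(n+1))^r s(F \cdot \gamma(m)) = \frac12 s(F \cdot \gamma(m))$,
  which is impossible for a minimizer.
\end{proof}

\section{The algorithm} \label{S:algo}

We still need a value for~$B$. A crude one suffices, since only $\log B$ enters the
running time.

\begin{lemma} \label{L:B}
  Let $0 \ne F \in \calO[x,y]_n$ and $s(F) \le s_0$. Then the finite roots of each
  $F_\sigma$ have modulus at most $1 + s_0$. If $F$ has at least three distinct roots,
  then every $\gamma \in \Gamma$ with $s(F \cdot \gamma) \le s_0$ is bounded by
  $(16(n+1))^r s_0^2$.
\end{lemma}

\begin{proof}
  Let $a$ be the first nonzero coefficient of~$F$. The numbers $H_\infty(F_\sigma/a_\sigma)$
  are at least~$1$ and have product at most~$s_0$. So the first claim is Cauchy's bound.

  Let $h$ denote the absolute logarithmic Weil height on projective space. By Gauss's
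  lemma and Landau's inequality for the Mahler measure, the heights of the roots
  of~$F$ have sum at most $h_0 = \frac1r \log s_0 + \frac12 \log(n+1)$. The same holds for
  $F \cdot \gamma$. If the vectors $v_1, v_2, v_3$ represent distinct points of~$\PP^1$, then
  the matrix $A_v$ with columns $\det(v_3,v_2) v_1$ and $\det(v_1,v_3) v_2$ maps
  $\infty, 0, 1$ to these points. Take for $v$ three roots of~$F$ and for $w$ their preimages
  under~$\gamma$, which are roots of $F \cdot \gamma$. Then $\gamma$ is proportional to
  $A_v \operatorname{adj}(A_w)$. Each entry of this matrix is a signed sum of eight
  monomials of degree one in each of the six vectors. So, as a point of~$\PP^3$, the
  matrix $\gamma$ has height $h(\gamma) \le 2h_0 + \log 8$. Its entries generate the unit
  ideal, so $\prod_\sigma |\gamma_\sigma| \le 2^r e^{r h(\gamma)} \le (16(n+1))^r s_0^2$.
  Finally, each factor $|\gamma_\sigma|$ is at least~$1$.
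\end{proof}

In particular, a form with three distinct roots has a finite nonempty set of
minimizers. Clearing denominators, we may assume that its coefficients are integral.
Let $V = C_2 n^{2r+4}$, where the constant $C_2 \ge 1$ is large enough for
Propositions \ref{P:real} and~\ref{P:complex}.

\begin{algo} \label{Algo:main} \strut
  \begin{enumerate}[1.]
    \item[] \textbf{Input:} A form $F \in \calO[x,y]_n$ with at least three distinct roots.
    \item[] \textbf{Output:} A minimizer $\gamma \in \Gamma$ and the form $F \cdot \gamma$.
    \item Choose an integer $B$ between $(16(n+1))^r s(F)^2$ and twice this number. Let
          $Z_\sigma$ consist of $0$ and the finite roots of~$F_\sigma$, and compute the
          sets~$\calG_\sigma$.
    \item Compute $X$. List the pairs~\eqref{E:pairs} for $C = c^{-r-1}$, and keep those
          whose two vectors generate the same ideal~$\fa$.
    \item For each pair, compute the polynomial~$q$ of Section~\ref{S:coset}. List a subset
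          of~$\fa^{-2}$ containing every $m$ such that $\gamma(m)$ is bounded by~$B$ and
          $\prod_\sigma D_\sigma(m) \le V$.
    \item Among all matrices $\gamma = \gamma(m)$ obtained, select one with $s(F \cdot \gamma)$
          minimal. Return $\gamma$ and $F \cdot \gamma$.
  \end{enumerate}
\end{algo}

\begin{theorem} \label{T:main}
  Let $K$ be any fixed number field. Given a binary form over~$K$ with at least three
  distinct roots, Algorithm~\ref{Algo:main} finds a representative of smallest size, or of
  smallest height, in its $\SL(2,\calO)$-orbit, together with a transforming matrix. It
  runs in deterministic time polynomial in the degree and the length of the coefficients.
\end{theorem}

\begin{proof}
  All minimizers are bounded by~$B$, by Lemma~\ref{L:B}. By Corollary~\ref{C:cosets}, one
  of the listed cosets contains a minimizer. By Proposition \ref{P:real}
  or~\ref{P:complex}, step~3 then produces a minimizer. So the output is correct.

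  We turn to the running time. The number $\log B$ is polynomially bounded. The complex
  roots of a polynomial over~$K$ can be approximated in time polynomial in its length
  and the number of digits required~\cite{Pa}. This takes care of step~1.

  In step~2, the eigenvalues of $Q_g$ on a fixed $\Z$-basis of~$\calO^2$ lie between
  $B^{-O(1)}$ and~$B^{O(1)}$. So we can compute a rational quadratic form $Q'$ with
  $Q_g \le Q' \le 2Q_g$. The LLL algorithm~\cite{LLL} finds a nonzero vector at which $Q'$ is
  at most $2^{2r-1}$ times its minimum, and this vector is short for~$g$. The units
  in~\eqref{E:pairs} are products of a root of unity and of fixed fundamental units with
  exponents $O(\log B)$. There are $O(n^r (\log B)^{2r-1})$ pairs.

  In step~3, consider one pair $(\xi,\eta)$. Finding $M_\xi$ means solving $r$ linear
  equations in $2r$ integer unknowns. The polynomial~$q$ has degree $O(n^3)$ and can be
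  computed in polynomial time. We can therefore compute an integer $B_1 \ge 2$ of
  polynomial length that bounds the roots of all~$q_\sigma$ and the numbers
  $B \, |(M_\xi)_\sigma| \, |(M_\eta)_\sigma|$. Put $\rho = (2B_1)^{-r}$.

  Let $m$ be one of the elements to be listed; then $|m_\sigma| \le B_1$. Let $b_\sigma$ be a
  root of~$q_\sigma$ nearest to~$m_\sigma$, replaced by its real part if $\sigma$ is real, and
  put $d_\sigma = \max\{\rho, |m_\sigma - b_\sigma|\} \le 2B_1$. If some $d_\sigma$ equals~$\rho$,
  then $\prod_\sigma d_\sigma \le 1$. Otherwise $d_\sigma \le D_\sigma(m)$ for all~$\sigma$. In both
  cases $\prod_\sigma d_\sigma \le V$. Let $t_\sigma$ be the power of~$2$ in
  $(2d_\sigma, 4d_\sigma]$. Then $\prod_\sigma t_\sigma \le 4^r V$, and $m$ lies in the box with
  radii~$t_\sigma$ about any approximations to the~$b_\sigma$ with error at most~$\rho$. It
  therefore suffices to run through all choices of roots, and of powers of two
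  $t_\sigma \in (2\rho, 8B_1]$ with product at most~$4^r V$. This gives
  $O((\deg q \cdot \log B_1)^r)$ boxes, and Lemma~\ref{L:box}(c) deals with each of them in
  polynomial time.

  Finally, the numbers $N((F \cdot \gamma)_\sigma)^2$ and their products are real elements of
  the normal closure of~$K$ in~$\C$. This is a fixed number field, so the comparisons in
  step~4 can be made exactly in polynomial time.
\end{proof}

For $K = \Q$ there is a description of the search region that involves no constants.
It rests on the sign argument familiar from Vincent's method for isolating real
roots, see~\cite{AG}. Let $T = \smm{1}{1}{0}{1}$, $U = \smm{1}{0}{1}{1}$ and
$S = \smm{0}{-1}{1}{0}$. Every element of $\SL(2,\Z)$ has the form $\mu S^k$ or $S \mu S^k$,
where $\mu$ is a word in the letters $T$ and~$U$. As $S$ preserves size and height, it
is enough to minimize $N(F \cdot \mu)$ and $N((F \cdot S) \cdot \mu)$ over all words~$\mu$. Call
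$\mu$ \emph{active} for~$F$ if $F \cdot \mu$ has a finite root with positive real part.

\begin{proposition} \label{P:cf}
  Let $F$ be any nonzero real binary form. Every word $\mu$ has an initial segment~$\mu'$,
  all of whose proper initial segments are active, such that no coefficient of
  $F \cdot \mu'$ exceeds the corresponding coefficient of $F \cdot \mu$ in absolute value.
\end{proposition}

\begin{proof}
  If all initial segments of~$\mu$ are active, take $\mu' = \mu$. Otherwise let $\mu'$ be
  the shortest one that is not active. Up to sign, $F \cdot \mu'$ is then a product of
  real linear and quadratic forms with nonnegative coefficients. Applying $T$ or~$U$ to
  a form with nonnegative coefficients does not decrease any coefficient.
\end{proof}

The maps $T$ and~$U$ send the open right half-plane to disjoint subsets of itself. So
the active words are initial segments of at most $n$ finite or infinite words
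$T^{e_0} U^{e_1} T^{e_2} \cdots$, one for each root in that half-plane. For a real
irrational root, the $e_i$ are its partial quotients. The entries of a word grow
exponentially with the number of blocks, so only $O(\log B)$ blocks matter. This leaves
$O(n \log B)$ one-parameter families of the shapes $\mu_0 T^m$, $\mu_0 T^m U$, $\mu_0 U^m$ and
$\mu_0 U^m T$. On each of them it suffices to test the integers within distance~$1$ of the
real roots of the polynomial~$q$ formed as in Proposition~\ref{P:real}.

\begin{example}
  The form $F = -2x^3 + 2x^2 y + 3xy^2 + 127y^3$ of \cite[Example~5.2]{HS} has one root in
  the right half-plane, namely $4.4875\ldots = [4;2,\ldots]$. Its word begins with
  $T^4 U^2$. The representatives of smallest size and of smallest height found there are
  $F \cdot T^4$ and $F \cdot T^4 U S$.
\end{example}

\section{Endomorphisms of smallest height} \label{S:endo}

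Let $f = [F:G]$ be an endomorphism of~$\PP^1$ of degree $d \ge 2$, where
$F, G \in \calO[x,y]_d$ have no common root. Regarding $f$ as a polynomial map of the
plane, we set $f^\gamma = \gamma^{-1} \circ f \circ \gamma$. In this section $N = H_\infty$.
Put $H_\sigma(f) = \max\{N(F_\sigma), N(G_\sigma)\}$ and $s(f) = \prod_\sigma H_\sigma(f)$. As for
forms, minimizing $s(f^\gamma)$ over~$\Gamma$ is the same as minimizing the height
of~$f^\gamma$.

\begin{theorem} \label{T:endo}
  Let $K$ be a fixed totally real field. An element $\gamma \in \SL(2,\calO)$ for which
  $f^\gamma$ has smallest height can be found in deterministic time polynomial in~$d$ and
  the length of the coefficients of~$f$.
\end{theorem}

\begin{proof}
  We use the covariants $\Phi = yF - xG$, $\Psi = F_x + G_y$ and $J = F_x G_y - F_y G_x$, where
  the subscripts $x$ and $y$ denote partial derivatives. Replacing $f$ by~$f^\gamma$ acts on
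  each of them by~$\gamma$. Euler's identity gives $(d+1)F = x\Psi + \Phi_y$ and
  $(d+1)G = y\Psi - \Phi_x$. Hence
  \begin{equation} \label{E:compare}
    \tfrac12 H_\sigma(f) \le \max\{N(\Phi_\sigma), N(\Psi_\sigma)\} \le 2d \, H_\sigma(f) \,.
  \end{equation}

  The roots of $\Phi$ are the fixed points of~$f$, and those of~$J$ are its critical
  points. There are at least two distinct critical points. If every fixed point is
  critical, then the fixed points are simple, so there are $d+1 \ge 3$ of them. In either
  case $\Phi J$ has at least three distinct roots. Moreover,
  $N((\Phi J)_\sigma) \le (d+1)^5 H_\sigma(f)^3$. So Lemma~\ref{L:B}, applied to $\Phi J$ with
  $s_0 = (d+1)^{5r} s(f)^3$, gives a bound~$B$ of polynomial length for all $\gamma$ with
  $s(f^\gamma) \le s(f)$.

  Let $Z_\sigma$ consist of $0$ and the finite roots of $\Phi_\sigma$ and~$\Psi_\sigma$, where we
  ignore $\Psi$ if it is zero. These numbers have modulus at most~$B$, by~\eqref{E:compare}
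  and Lemma~\ref{L:B}. Let $\gamma$ minimize $s(f^\gamma)$. Theorem~\ref{T:bound} applies to
  $\Phi$ and~$\Psi$, of degrees $d+1$ and $d-1$, with the same $\xi$, $\tau$ and~$A_\sigma$.
  With~\eqref{E:compare} it gives
  \[ H_\sigma(f^\gamma) \ge \frac{c^{d+1} A_\sigma^{d-1}}{4d} H_\sigma(f^\tau)
       \ge \Bigl(\frac{c^3 A_\sigma}{8}\Bigr)^{d-1} H_\sigma(f^\tau) \,.
  \]
  By minimality, $\prod_\sigma A_\sigma \le (8/c^3)^r$. So Corollary~\ref{C:cosets} applies with
  $C = c^{-1} (8/c^3)^r$. On each coset, the coefficients of $f^{\gamma(t)}$ are
  polynomials $p_k \in K[t]$ of degree at most $d+1$. The proof of
  Proposition~\ref{P:real} applies to these polynomials without change. We can now run
  steps 2--4 of Algorithm~\ref{Algo:main} with these data, and the analysis in the proof
  of Theorem~\ref{T:main} carries over.
\end{proof}

No stability of the fixed-point form is needed, and no iterates of~$f$ are used. Over~$\Q$,
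the integral models of minimal resultant of a map of even degree form a single
$\operatorname{GL}(2,\Z)$-orbit \cite[Prop.~7.2]{HS}, and conjugation by
$\smm{-1}{0}{0}{1}$ preserves the height. So, given one such model, we find one of smallest
height in polynomial time. We make no claim about the minimum over a whole
$\PGL(2,K)$-conjugacy class. We also leave open the case of endomorphisms over fields
with a complex place, as the proof of Proposition~\ref{P:complex} makes only one form
small at a time.

\section{Forms with at most two roots} \label{S:two}

In this section $K = \Q$. We show that the assumption on the roots in
Theorem~\ref{T:main} can be weakened, but not removed.

\begin{proposition} \label{P:two}
  A minimizer can be found in polynomial time for every nonzero $F \in \Z[x,y]_n$ that is
  not a constant multiple of a power of an irreducible indefinite quadratic form.
\end{proposition}

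\begin{proof}
  If $F = aL^n$ with $L$ primitive, then the Euclidean algorithm transforms $F$
  into~$ax^n$. This is smallest, since $a$ divides all coefficients throughout the orbit.

  Now let $F$ have exactly two distinct roots. The third root was used only in
  Lemma~\ref{L:B}, so we just need another bound for the $\gamma$ with
  $s(F \cdot \gamma) \le s(F)$. The Mahler measure is multiplicative, and it is at least~$1$
  on nonzero integral forms. So all integral factors of $F$ and of $F \cdot \gamma$ have Mahler
  measure at most $s_1 = \sqrt{n+1}\, s(F)$, and those of degree at most~$2$ have
  coefficients $\ll s_1$. Let $Q$ be the primitive quadratic form with the same roots
  as~$F$. If $Q = L_1 L_2$ over~$\Z$, then the bounds on $L_i$ and $L_i \gamma$ give
  $|\gamma| \ll s_1^2$ by Cramer's rule. If $Q$ is definite, then each column $v$ of~$\gamma$
  satisfies $|v|^2 \ll H_\infty(Q) |Q(v)| \ll s_1^2$.
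\end{proof}

For the remaining case we use the discriminants $5^{2k+1}$. Their large fundamental
units serve a similar purpose in the work of Lagarias~\cite{La} on the negative Pell equation.

\begin{proposition} \label{P:indef}
  Let $\Delta = 5^{2k+1}$ with $k$ sufficiently large. There is an integral quadratic
  form~$Q$ of discriminant~$\Delta$ with $H_\infty(Q) \le \Delta$ such that every minimizer
  $\gamma$ for~$Q$ satisfies $\log|\gamma| \ge \Delta^{1/5}$. In particular, no algorithm can
  write down a minimizer for every quadratic form in polynomial time.
\end{proposition}

\begin{proof}
  Let $Q_0$ be the principal form of discriminant~$\Delta$. We first show that the number
  $M$ of smallest forms $G = ax^2 + bxy + cy^2$ in its orbit is at most $\Delta^{1/4+o(1)}$.
  By Gauss reduction, these forms have coefficients $\ll \sqrt\Delta$. For the size, the
  identity $2\|G\| - \Delta = 2(a+c)^2 + b^2$ leaves $\Delta^{o(1)}$ possibilities for
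  $(a+c,b)$, and the discriminant then determines $a - c$ up to sign. For the height, let
  $H$ be the minimal value. If $|b| = H$, then $ac = (H^2-\Delta)/4 \ne 0$, which leaves
  $\Delta^{o(1)}$ forms. If $|a| = H$ or $|c| = H$, then $b^2 \equiv \Delta \pmod H$, and this
  congruence has at most $H^{1/2+o(1)}$ solutions. This proves the bound on~$M$.

  The stabilizer of~$Q_0$ corresponds to the units of norm~$1$ in the order
  $\Z + 5^k \Z[\varphi]$, where $\varphi = (1+\sqrt5)/2$. The coefficient of $\varphi$ in
  $\varphi^e$ is the $e$th Fibonacci number, which is divisible by~$5^k$ exactly when $e$ is.
  So the stabilizer acts on the geodesic joining the roots of~$Q_0$ by translations
  through the multiples of $L = 4 \cdot 5^k \log\varphi$. Project the points $\gamma j$, for all
  minimizers $\gamma$ of~$Q_0$, orthogonally to this geodesic. The projections form at most
  $M$ orbits under the translations. Since projection does not increase distances, some
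  point $p$ of the geodesic has distance at least $L/(2M)$ from all these points~$\gamma j$.

  Choose $\tau \in \SL(2,\Z)$ with $\tau^{-1}p$ in the standard fundamental domain, and write
  $Q = Q_0 \cdot \tau = ax^2 + bxy + cy^2$. The point $\tau^{-1}p$ lies on the semicircle with
  center $-b/(2a)$ and radius $\sqrt\Delta/(2|a|)$. Hence $|a| \le \sqrt{\Delta/3}$ and
  $|b| \le |a| + \sqrt\Delta$, which gives $H_\infty(Q) \le \Delta$. It also follows that
  $\dist(\tau j, p) \ll \log\Delta$. If $\gamma$ is a minimizer for~$Q$, then $\tau\gamma$ is one
  for~$Q_0$, and so
  \[ 2\log|\gamma| = \dist(\tau\gamma j, \tau j) \ge \frac{L}{2M} - O(\log\Delta)
       \ge \Delta^{1/4 - o(1)} \,. \qedhere
  \]
\end{proof}

\end{document}
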